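\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathsf{Id}}
\newcommand{\rf}{\mathsf{r}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\pair}{\mathsf{p}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
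\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\wk}{\blacktriangledown}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Complete 2-categorical semantics and conservativity\\ for dependent type theory with computation axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In axiomatic type theory (ATT), the computation rules of Martin-L\"of type theory are weakened to terms of identity types. Spadetto interpreted ATT in display map 2-categories. In these models every type is a 1-type, so completeness requires an additional discreteness rule, and he proposed moving to tricategories in order to remove it. We show that dimension 2 is enough. We introduce \emph{weak display map 2-categories}, which carry no cloven isofibration structure and no strictly stable choice of type formers. We prove that they are sound and complete for ATT with $=$-, $\Sigma$-, $\Pi$-, $0$-, $1$-, $2$-, $\nat$-types and function extensionality.

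We then prove that intensional type theory is conservative over ATT: over any signature, a type of ATT that can be inhabited using the computation rules can be inhabited without them. No truncation hypothesis is made. Function extensionality has to be stated without its expansion axiom, which is derivable. If that axiom is taken as a primitive, we show that conservativity fails.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

This paper addresses two questions about dependent type theory without computation rules: which 2-categories describe it exactly, and whether it proves as much as the theory that has those rules.

\subsection{The problem of a complete 2-dimensional semantics}

A model of a type theory can be presented by one choice function for each inference rule, or by categorical properties from which such functions are recovered. For intensional identity types, Garner \cite{Garner} found such properties in dimension 2: display maps are isofibrations and identity types are arrow objects. Spadetto \cite{Spa} extended this approach to the theory in which computation rules hold only propositionally. His main theorem says that \emph{display map 2-categories} with suitable structure interpret that theory soundly.

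This semantics is not complete. Every display map 2-category with identity types validates the \emph{discreteness rule}, by which propositionally equal identity proofs are judgementally equal \cite[Section 6]{Spa}. Hence it cannot see types with non-trivial higher identity proofs. Whether a complete semantics exists is left open in \cite[Section 7]{Spa}, where tricategories are suggested as the place to look for one. We show that the obstruction lies in the uniqueness clauses of the universal properties, and that the dimension need not be raised.

\subsection{Axiomatic and intensional type theory}

Intensional type theory (ITT) has the computation rule $\J(c,x,x,\rf(x))\equiv c(x)$. Axiomatic type theory (ATT), also called weak or objective type theory, only has a term of type $\J(c,x,x,\rf(x))=c(x)$, and similarly for the other type formers. The computation rule is not admissible in ATT \cite[Section 5]{Spa}. One may still ask whether ITT is \emph{conservative} over ATT, i.e.\ whether the same types of ATT are inhabited in both theories. The question was raised in \cite{WeakJ}. It also underlies the conjecture of van den Berg and den Besten \cite{BB} that most of homotopy type theory can be developed without judgemental equality. Its difficulty is that a single judgemental equality stands for an infinite tower of coherent identity proofs.

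\subsection{Related work}

Van den Berg \cite{vdB} related axiomatic identity types to path categories, and den Besten \cite{dB} enriched path categories in groupoids. Otten and Spadetto \cite{OS} proved a biequivalence between path categories and models, characterising $=$-, $\Sigma$- and $1$-types by the requirement that constructors be equivalences. In their setting the homotopical structure is a class of weak equivalences in a 1-category, whereas we use nothing but 2-cells. Our conditions on type formers follow theirs and den Besten's, and the weak 2-limits we use are those of Riehl and Verity \cite{RV}. Our tool for stability under substitution is Bocquet's theorem on generic contexts \cite{BocGen}.

Conservativity is known in the presence of uniqueness of identity proofs \cite{Win}, following Hofmann \cite{Hof95}, and for judgements about h-sets \cite{SpaCons}. Without truncation, Isaev \cite{Isaev} treated the unit type. Bocquet \cite{BocCoh,BocTow} reduced the general problem to acyclicity conditions and a further conjecture. To our knowledge it has remained open, already for the computation rule of $\J$.

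The internal language theorems of \cite{NU,Cher,Pet,Mar} compare $\infty$-categories with type theories that do have computation rules. We borrow from this line of work the passage to simplicial presheaves. We also use local universes \cite{LW}, spans of equivalences \cite{KL,TTS}, and cofibrant algebras for inductive types, in the spirit of \cite{LS}. The principle that all operations of a theory should be homotopy invariant is Bocquet's external univalence \cite{BocExt}.

\subsection{Contributions}

Throughout, ATT has $=$-, $\Sigma$-, $\Pi$-, $0$-, $1$-, $2$-, $\nat$-types and function extensionality, and it may be extended by any signature of type and term constants. It is the theory of \cite{Spa}, except that the expansion axiom for function extensionality is derived rather than postulated. We write ATT$^\eta$ for the version that postulates it.
\begin{itemize}
\item[$\succ$] \emph{Weak display map 2-categories are sound and complete for ATT and for ATT$^\eta$, with no additional rule} (Theorem \ref{sound} and Corollary \ref{complete}). They include the models of \cite{Spa}, and every contextual model of ATT underlies one of them (Theorem \ref{represent}). With genuine 2-pullbacks in place of weak ones, completeness is impossible (Proposition \ref{sharp}).
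\item[$\succ$] \emph{ITT is conservative over ATT, for every signature} (Theorem \ref{cons}).
\item[$\succ$] \emph{The corresponding statement for ATT$^\eta$ is false}, already for a signature with one type constant (Theorem \ref{counter}).
\end{itemize}

\subsection{Outline}

Section \ref{s:basics} fixes the theory and a method for building its models. Sections \ref{s:sound} and \ref{s:complete} prove soundness and completeness. Section \ref{s:cons} proves conservativity, and Section \ref{s:eta} contains the counterexample. We work classically, with a Grothendieck universe to handle size.

\section{Basics of display map categories and axiomatic type theory}\label{s:basics}

\begin{definition}
A \emph{(split) display map category} is a category with a chosen terminal object $\epsilon$ and the following data.
\begin{itemize}
\item[$\succ$] Each object $\Gamma$ has a set of \emph{types} $A$, each with a \emph{display map} $P_A:\Gamma.A\to\Gamma$.
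\item[$\succ$] Each $f:\Delta\to\Gamma$ and each type $A$ over $\Gamma$ determine a type $A[f]$ and an arrow $f^\bullet:\Delta.A[f]\to\Gamma.A$ exhibiting $P_{A[f]}$ as a pullback of $P_A$ along $f$. These choices respect identities and composition.
\end{itemize}
\end{definition}

\emph{Terms} of $A$ are sections $a$ of $P_A$, and $a[f]$ is the re-indexed section. We write $A^\wk$ for $A[P_A]$, and $a;b:\Gamma\to\Gamma.A.A^\wk$ for the pairing of two terms. A \emph{fibration} is a finite composite of display maps. The category is \emph{contextual} if every object is, in a unique way, an iterated extension of $\epsilon$. A \emph{morphism} is a functor with an action on types that strictly preserves all this structure. It is a \emph{cover} if it is surjective on the types over each object and on the terms of each type.

\begin{remark}[Splitting, after \cite{LW}]\label{split}
Let $p:\bG\to\bB$ be a functor into a display map category that preserves a chosen terminal object. Suppose $\bG$ has a class of arrows, each lying over a specified display map, which is stable under pullback, with pullback squares lying over the chosen ones. Define a type over $X$ to be an arrow $d$ of the class together with an arrow from $X$ to its codomain. Re-indexing is precomposition, and the display map is a chosen pullback of $d$. Then $\bG$ is a display map category and $p$ is a morphism.
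\end{remark}

\subsection{The rules}

We group the rules of ATT into \emph{blocks}, all stated over an arbitrary context $\Gamma$. The \emph{formation blocks} provide the following data.
\begin{itemize}
\item[$\succ$] From $A$: a type $\Id_A$ over $\Gamma.A.A^\wk$, written $x=x'$, and an arrow $\rf:\Gamma.A\to\Gamma.A.A^\wk.\Id_A$ over the diagonal.
\item[$\succ$] From $A$ and a type $B$ over $\Gamma.A$: a type $\Sigma_A^B$ and an arrow $\pair:\Gamma.A.B\to\Gamma.\Sigma_A^B$ over $\Gamma$.
\item[$\succ$] From $A$ and $B$: a type $\Pi_A^B$ and an arrow $\ev:\Gamma.A.\Pi_A^B[P_A]\to\Gamma.A.B$ over $\Gamma.A$.
\item[$\succ$] From no premises: the type $0$; the type $1$ with a term $\star$; the type $2$ with terms $\bot,\top$; the type $\nat$ with a term $\zero$ and an endomorphism $\suc$ over $\Gamma$.
\end{itemize}
Each \emph{elimination block} provides one term, followed by identity proofs called \emph{computation axioms}. We count $\lambda$ and function extensionality among these blocks.
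\[
\begin{array}{c|l|l|l}
&\text{further premises}&\text{term}&\text{types of the computation axioms}\\ \hline
=&C(x,x',p),\ c(x)&\J(x,x',p):C&\J(x,x,\rf x)=c(x)\\
\Sigma&C(w),\ c(x,y)&\ind(w):C&\ind(\pair(x,y))=c(x,y)\\
1&C(w),\ c&\ind(w):C&\ind(\star)=c\\
0&C(w)&\ind(w):C&\\
2&C(w),\ c,\ d&\ind(w):C&\ind(\bot)=c,\quad\ind(\top)=d\\
\nat&C(n),\ c,\ d(n,y)&\ind(n):C&\ind(\zero)=c,\quad \ind(\suc n)=d(n,\ind(n))\\
\Pi&b(x):B(x)&\lambda b:\Pi_A^B&\ev(\lambda b,x)=b(x)\\
\text{ext.}&&\funext(q):z=z'&\happly(\funext(q))=q
\end{array}
\]
Here $C$ is a type family and $c,d$ are terms of the types that make the last column well formed. In the last row, $z,z':\Pi_A^B$ and $q:\Pi_{x:A}\,\ev(z,x)=\ev(z',x)$ are variables, and $\happly$ is defined by $\J$ from $\lambda x.\rf(\ev(z,x))$. We order the blocks as in the table, each formation block coming just before its elimination block. Thus a block only mentions earlier ones.

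A \emph{model} is a display map category with a choice of conclusions for every instance of the premises of every block, commuting with re-indexing. A \emph{signature} is a well-ordered list of type and term constants, whose contexts and types are derivable in ATT from the preceding constants. For example, weak Tarski universes and the univalence axiom form a signature. The syntax is fully annotated, so judgemental equality in ATT is identity up to renaming of bound variables. The \emph{syntactic model} $\bS$ of a signature is contextual, and is initial among models with an interpretation of the constants \cite{Hof97}.

The theory ITT is obtained by declaring, in every row but the last, that the two sides of each computation axiom are judgementally equal and that the axiom is reflexivity. Judgemental $\eta$-rules for $\Pi$, $\Sigma$ and $1$ may be added without affecting our results.

\begin{remark}\label{etacan}
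In ATT one derives transport, the groupoid laws, and $=$-elimination with additional parameters \cite[Section 5]{BB}. One also derives a term
\[\eta^{\mathrm{can}}(z,z',p):\ p=\funext(\happly(p)).\]
Indeed, put $\psi(p)=\funext(\happly(p))$. Elimination gives $\psi(p)=\psi(\rf z)\cdot p$, so $\psi$ can be cancelled, and the computation axiom gives $\psi(\psi(p))=\psi(p)$. The theory ATT$^\eta$ has a primitive term $\eta^\Pi$ of this type. Hence every model of ATT extends to a model of ATT$^\eta$.
\end{remark}

For $K\in\{0,2,\nat\}$, a \emph{$K$-algebra} is, respectively, an object, an object with two points, or an object with a point and an endomorphism. The premises of $K$-elimination amount to a display map into $\Gamma.K$ that is a morphism of $K$-algebras over $\Gamma$.

\subsection{Choosing structure at generic instances}

We use the following result, which combines the existence of cellular replacements with the main theorem on free categories with families in \cite{BocGen}.

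\begin{theorem}[Bocquet]\label{bocquet}
Every display map category $\bG$ has a cover $\bG'\to\bG$ such that $\bG'$ is contextual and has the following property. For every fibration $\Gamma.\Theta\to\Gamma$ and every type $A$ over $\Gamma.\Theta$, the presheaves on $\bG'/\Gamma$ that send $f:\Delta\to\Gamma$ to the set of types over $\Delta.\Theta[f]$, and to the set of terms of the re-indexing of $A$ to $\Delta.\Theta[f]$, are coproducts of representables.
\end{theorem}

We need a relative form of his strictification argument.

\begin{proposition}\label{lift}
Let $\bG\to\bB$ be a morphism into a model, and let $\bG'\to\bG$ be as above. Suppose that the following holds for each block in turn, once the earlier blocks have been interpreted in $\bG'$: the image in $\bG$ of any instance of the premises admits conclusions in $\bG$ that lie over the conclusions prescribed by $\bB$.

Then $\bG'$ becomes a model, and $\bG'\to\bB$ preserves the structure. The image in $\bG$ of the conclusions of any instance is a re-indexing of one of the choices made in $\bG$. For a block without premises, one choice over $\epsilon$ suffices.
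\end{proposition}

\begin{proof}
Each premise of a block is a type or a term over an iterated extension of the context. This extension, and the type of the term, are obtained from earlier premises by operations that commute with re-indexing. By Theorem \ref{bocquet} and induction on the number of premises, the presheaf of instances is a coproduct of representables. So there are instances $e_i$ such that every instance is $e_i[f]$ for a unique pair $(i,f)$.

For each $e_i$, choose conclusions in $\bG$ by the hypothesis, and lift them one after the other along the cover. Define the conclusions for $e_i[f]$ by re-indexing along $f$. This commutes with re-indexing because $(i,f)$ is unique. It lies over the structure of $\bB$ because it does so at each $e_i$.
\end{proof}

\begin{cor}\label{section}
A structure-preserving cover from a model onto a syntactic model $\bS$ has a structure-preserving section. Every cover $\bG\to\bS$ has a section that is a morphism of display map categories.
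\end{cor}

\begin{proof}
For the first claim, lift the constants in order and use initiality. For the second, note that a cover satisfies the hypothesis of Proposition \ref{lift}, and apply the first claim to $\bG'\to\bS$.
\end{proof}

\section{Categorical formulation of the semantics}\label{s:sound}

\begin{definition}
A \emph{weak display map 2-category} is a $(2,1)$-category $\cC$ whose underlying category is a display map category, with $\epsilon$ 2-terminal, such that:
\begin{itemize}
\item[(W1)] display maps are \emph{isofibrations}: for every $g:\Delta\to\Gamma.A$ and $\varphi:f\Rightarrow P_Ag$, there is a 2-cell $\tau:g'\Rightarrow g$ with $P_A\tau=\varphi$;
\item[(W2)] the chosen pullbacks are \emph{weak 2-pullbacks}: given $u,v:\Omega\to\Delta.A[f]$ and 2-cells $\varphi:P_{A[f]}u\Rightarrow P_{A[f]}v$ and $\psi:f^\bullet u\Rightarrow f^\bullet v$ with $f\varphi=P_A\psi$, there is a 2-cell $\theta:u\Rightarrow v$, not necessarily unique, with $P_{A[f]}\theta=\varphi$ and $f^\bullet\theta=\psi$.
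\end{itemize}
\end{definition}

By induction, both properties hold for all fibrations. A 2-cell is \emph{vertical} for a fibration if the fibration sends it to an identity. We write $\Sec(A)$ for the groupoid of terms of $A$ and vertical 2-cells.

\begin{lemma}\label{equiv}
\begin{itemize}
\item[(a)] Let $P:E\to\Gamma$ and $P':E'\to\Gamma$ be fibrations and let $e:E\to E'$ be an equivalence of $\cC$ with $P'e=P$. Then every re-indexing $e[f]$ is an equivalence.
\item[(b)] Let $i:X\to Y$ be an equivalence, $C$ a type over $Y$, and $c$ a term of $C[i]$. Then $C$ has a term $u$ with $u[i]\cong c$ in $\Sec(C[i])$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend $e$ to an adjoint equivalence with $\eta:1\Rightarrow ge$ and $\varepsilon:eg\Rightarrow1$. By (W1) there is $\tau:g'\Rightarrow g$ with $P\tau=(P'\varepsilon)^{-1}$. Replacing $g$ with $g'$ along $\tau$, we may assume that $Pg=P'$ and that $\varepsilon$ is vertical. The triangle identity $\varepsilon e\circ e\eta=1$ then shows that $\eta$ is vertical. By (W2), $\eta$ and $\varepsilon$ lift to 2-cells $1\cong g[f]e[f]$ and $e[f]g[f]\cong1$.

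(b) The argument is that of \cite[Section 4]{Spa}. Choose $\eta:1\Rightarrow ig$ and $\varepsilon:gi\Rightarrow1$ with $i\varepsilon\circ\eta i=1$, and put $\hat c=i^\bullet c$. Lift $\eta$ along $P_C$ to $\tau:u\Rightarrow\hat cg$. Then $u$ is a section, and $\hat c\varepsilon\circ\tau i:ui\Rightarrow\hat c$ is vertical. Apply (W2).
\end{proof}

\subsection{Path objects}

A \emph{path object} for $A$ is a type $\Id_A$ over $\Gamma.A.A^\wk$ with an equivalence $\rf:\Gamma.A\to\Gamma.A.A^\wk.\Id_A$ over the diagonal. Its re-indexings are path objects by Lemma \ref{equiv}(a). The two projections $s,t:\Gamma.A.A^\wk.\Id_A\to\Gamma.A$ are equivalences, since $s\rf=t\rf=1$. As $\rf$ is an equivalence, there is a unique 2-cell $\alpha:s\Rightarrow t$ with $\alpha\rf=1$, and it is vertical for $P_A$.

The next lemma replaces the strict arrow objects of \cite{Garner,Spa}. A 2-cell now determines an identity proof only up to isomorphism.

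\begin{lemma}\label{arrow}
Let $a,b$ be terms of a type $A$ that has a path object.
\begin{itemize}
\item[(a)] The assignment $p\mapsto[p]:=\alpha\,(a;b)^\bullet p$ induces a bijection from the isomorphism classes of $\Sec(\Id_A[a;b])$ to the arrows $a\to b$ of $\Sec(A)$.
\item[(b)] For $f:\Delta\to\Gamma$, whiskering with $f^\bullet$ is a bijection from the arrows $a[f]\to b[f]$ of $\Sec(A[f])$ to the $P_A$-vertical 2-cells $af\Rightarrow bf$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the set of lifts of $(a;b)f$ along $P_{\Id_A}$, modulo $P_{\Id_A}$-vertical 2-cells. We show that $p\mapsto\alpha p$ is a bijection from $L$ to the vertical 2-cells $af\Rightarrow bf$. For any 2-cell $\theta:p\Rightarrow p'$, interchange gives
\begin{equation}\label{inter}
t\theta\circ\alpha p=\alpha p'\circ s\theta .
\end{equation}
In particular, the map is well defined.

Let $\varphi:af\Rightarrow bf$ be vertical. By (W2) there is a 2-cell $(a;a)f\Rightarrow(a;b)f$ with components $1$ and $\varphi$. By (W1) it lifts to some $\theta:\rf af\Rightarrow p$, and \eqref{inter} gives $\alpha p=\varphi$.

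Suppose now that $\alpha p=\alpha p'$. The re-indexing $e:\Gamma.A.\Id_A[a^\bullet]\to\Gamma$ of $s$ along $a$ is an equivalence by Lemma \ref{equiv}(a). The arrows $p,p'$ factor through its domain as $\hat p,\hat p'$, with $e\hat p=f=e\hat p'$. So there is $\hat\theta:\hat p\Rightarrow\hat p'$ with $e\hat\theta=1$. Its image $\theta:p\Rightarrow p'$ satisfies $s\theta=ae\hat\theta=1$, hence $t\theta=1$ by \eqref{inter}. Since $P_{\Id_A}\theta=a^\bullet t\theta$, the 2-cell $\theta$ is vertical. This proves bijectivity.

By (W2), $L$ is the set of isomorphism classes of $\Sec(\Id_A[(a;b)f])$. Taking $f=1$ gives (a). For (b), apply (a) to the re-indexed path object of $A[f]$, with 2-cell $\alpha'$. We have $f^\bullet\alpha'=\alpha f^{\bullet\bullet\bullet}$, because both sides become the identity after precomposition with $\rf[f]$. So whiskering with $f^\bullet$ matches the two bijections out of $L$.
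\end{proof}

By (b), re-indexing extends to a functor $\Sec(A)\to\Sec(A[f])$, and $[p][f]=[p[f]]$. Hence, if all types have path objects, a type $\Pi$ over $\Gamma$ and an arrow $\ev:\Gamma.A.\Pi[P_A]\to\Gamma.A.B$ over $\Gamma.A$ induce a functor
\[\Ev:\Sec(\Pi)\to\Sec(B),\qquad z\mapsto\ev\circ z[P_A].\]

\subsection{Axiomatic type formers}

\begin{definition}\label{formers}
A weak display map 2-category \emph{has axiomatic type formers} if the following conditions hold.
\begin{itemize}
\item[$\succ$] ($=$) Every type has a path object.
\item[$\succ$] ($\Sigma$, $1$) Every composite $P_AP_B$, and every identity arrow, factors as an equivalence followed by a display map.
\item[$\succ$] ($\Pi$) For all $A,B$ there is a pair $(\Pi,\ev)$ whose functor $\Ev$ is essentially surjective and full, and remains so after every re-indexing.
\item[$\succ$] ($0$, $2$, $\nat$) For each $K\in\{0,2,\nat\}$ there is a type $K$ over $\epsilon$, with a $K$-algebra structure, such that for all $\Gamma$ every display map of algebras over $\Gamma$ into $\Gamma.K$ has a section that preserves the operations up to vertical 2-cells.
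\end{itemize}
An \emph{interpretation} of ATT in it is a morphism from a syntactic model that sends the conclusions of the formation blocks to data with these properties.
\end{definition}

These are properties of $\cC$: nothing is chosen and no stability equation is imposed.

\begin{remark}
The models of \cite{Spa} satisfy Definition \ref{formers}. Cloven isofibrations and 2-pullbacks give (W1) and (W2), and an arrow object is a path object. The equivalence required there for $\Pi$-types restricts to $\Ev$ on sections. The bireflections required for $0$, $1$, $2$ give the corresponding eliminators, and elimination for $1$ makes $\star$ an equivalence.

For $\nat$, it is required there that $u\mapsto(u\zero,u\suc P_C)$ be an equivalence. This implies our condition, by precomposing $u\suc P_C\cong d$ with $u$. Read literally it is too strong: for $C=2$ and $d(n,y)=y$, it gives $u(\suc n)=y$ for all $y$, hence $\bot=\top$.
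\end{remark}

\begin{lemma}\label{happ}
Let $\bG\to\cC$ be a morphism, where $\bG$ interprets all blocks before function extensionality and its identity types are sent to path objects. For the images of these data, and for all terms $z,z'$ of $\Pi_A^B$ and $p$ of $z=z'$ in $\cC$, we have $\Ev[p]=[\ev(\happly(p),x)]$.
\end{lemma}

\begin{proof}
Work over $\Gamma.A$. The term $\ev(\happly(p),x)$, with $z,z',p$ variables, is an arrow $k$ from the path object of $\Pi_A^B[P_A]$ to that of $B$, with $sk=\ev\,s$ and $tk=\ev\,t$. By the computation axioms for $=$ and $\Pi$ and Lemma \ref{arrow}, there is a $P_{\Id_B}$-vertical 2-cell $k\rf\cong\rf\,\ev$. So $\alpha k\rf=1=\ev\,\alpha\rf$ by \eqref{inter}. As $\rf$ is an equivalence, $\alpha k=\ev\,\alpha$. Now precompose with the given $p$.
\end{proof}

\begin{theorem}[Soundness]\label{sound}
Let $\cC$ be a weak display map 2-category with axiomatic type formers. There are a contextual model $\bG'$ and a cover $\bG'\to\cC$ sending the conclusions of the formation blocks to data as in Definition \ref{formers}. Consequently ATT and ATT$^\eta$ have interpretations in $\cC$, in which the constants of a signature can be successively assigned arbitrary types and terms of the appropriate shape.
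\end{theorem}

\begin{proof}
We apply Proposition \ref{lift} to the morphism from $\cC$ to the terminal model.

\para{Formation blocks.} Choose data as in Definition \ref{formers}. Their properties survive re-indexing, by definition or by Lemma \ref{equiv}(a). So they hold for the images of all instances in $\bG'$.

\para{Elimination for $=$, $\Sigma$, $1$.} The constructor is an equivalence. Lemma \ref{equiv}(b) gives the term, and Lemma \ref{arrow}(a) gives the computation axiom.

\para{Elimination for $0$, $2$, $\nat$, and abstraction.} Definition \ref{formers} gives the term together with vertical 2-cells. These become computation axioms by (W2) and Lemma \ref{arrow}(a).

\para{Function extensionality.} Work in the context extended by $z,z',q$. The term $\ev(q,x)$ gives an arrow $\Ev(z)\to\Ev(z')$. By fullness and Lemma \ref{arrow}(a), it equals $\Ev[p]$ for some term $p$ of $z=z'$. Lemmas \ref{happ} and \ref{arrow}(a) give $\ev(\happly(p),x)\cong\ev(q,x)$. Fullness of $\Ev$ for the type of $q$ gives $\happly(p)\cong q$. We take $\funext(q):=p$, and Lemma \ref{arrow}(a) provides the computation axiom.

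\medskip
The last claim follows by lifting the values of the constants along the cover, by initiality, and by Remark \ref{etacan}.
\end{proof}

\section{The 2-category of a model and completeness}\label{s:complete}

Let $\bC$ be a contextual model. We rely on two known results.

First, $\bC$ is a path category, and in particular a category of fibrant objects \cite{vdB,BB,OS}. Its fibrations are ours, up to isomorphism, and its weak equivalences are the homotopy equivalences $W$ defined by the identity types. The category $\bC(\Gamma)$ of fibrations over $\Gamma$ is again a path category, in which $\Gamma.A.A^\wk.\Id_A$ is a path object for $P_A$. The homotopy category of a path category is its quotient by the homotopy relation \cite{BM}.

Second, let $\ell:\bC\to\bC_\infty$ be the $\infty$-categorical localisation at $W$. Then $\bC_\infty$ has finite limits, and $\ell$ preserves the terminal object and pullbacks of fibrations. Moreover, both $\bC/\Gamma\to\bC_\infty/\Gamma$ and $\bC(\Gamma)\to\bC_\infty/\Gamma$ are localisations at the homotopy equivalences \cite[Section 7.5 and Corollary 7.6.13]{Cis}. We write $\Map$ for mapping spaces.

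\begin{lemma}\label{fibre}
Let $A$ be a type over $\Gamma$ and let $f:\Delta\to\Gamma$. Terms of $A[f]$, up to propositional equality, correspond bijectively to components of the homotopy fibre of $\Map(\Delta,\Gamma.A)\to\Map(\Delta,\Gamma)$ over $f$.
\end{lemma}

\begin{proof}
Since $\ell$ preserves the pullback of $P_A$ along $f$, this fibre is the space of arrows $1_\Delta\to P_{A[f]}$ in $\bC_\infty/\Delta$. Its components are the arrows $1_\Delta\to P_{A[f]}$ of the homotopy category of $\bC(\Delta)$. These are the terms up to propositional equality.
\end{proof}

\begin{theorem}\label{represent}
Every contextual model $\bC$ underlies a weak display map 2-category, in which its own type formers have the properties of Definition \ref{formers}.
\end{theorem}

\begin{proof}
Present $\bC_\infty$ by the hammock localisation \cite{DK}, a simplicial category that has the same objects as $\bC$ and receives a functor from it. Define a 2-cell $f\Rightarrow g$ to be a homotopy class of paths from $f$ to $g$ in $\Map(\Delta,\Gamma)$. The fundamental groupoid preserves products, so we obtain a $(2,1)$-category, and $\epsilon$ is 2-terminal. Its equivalences are the arrows inverted by $\ell$.

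\para{(W1) and (W2).} A pair $(g,\varphi)$ as in (W1) gives a point of the homotopy fibre over $f$. By Lemma \ref{fibre}, it is connected to a strict lift $g'$ of $f$. The connecting path yields $\tau:g'\Rightarrow g$ over $\varphi$. For (W2), the functor $\Map(\Omega,-)$ sends the chosen square to a homotopy pullback. Paths representing $\varphi$ and $\psi$, with a homotopy between their images, form a path from $u$ to $v$ in it.

\para{The types $=$, $0$, $2$, $\nat$.} The arrow $\rf$ lies in $W$, so $\Id_A$ is a path object. By Lemma \ref{arrow}, terms are propositionally equal exactly when they are vertically isomorphic. The conditions for $0$, $2$, $\nat$ thus follow from their elimination blocks.

\para{The types $1$ and $\Sigma$.} Elimination into $\star=w$ shows that $\star$ is an equivalence. For $\Sigma$, elimination into $A$ gives $g_1:\Gamma.\Sigma_A^B\to\Gamma.A$ with $g_1\pair\cong P_B$ over $\Gamma$. By (W1) there is $c\cong1_{\Gamma.A.B}$ over $\Gamma$ with $P_Bc=g_1\pair$. Elimination into $B[g_1]$ gives $g:\Gamma.\Sigma_A^B\to\Gamma.A.B$ with $g\pair\cong c\cong1$ over $\Gamma$. Elimination into $\pair(g(w))=w$ then gives $\pair g\cong1$.

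\para{The type $\Pi$.} Abstraction makes $\Ev$ essentially surjective. Let $[h]:\Ev(z)\to\Ev(z')$ be an arrow and put $p=\funext(\lambda h)$. The computation axioms give $\ev(\happly(p),x)\cong h$. So $\Ev[p]=[h]$ by Lemma \ref{happ}, and $\Ev$ is full. The same holds after re-indexing, by stability.
\end{proof}

\begin{cor}[Completeness]\label{complete}
Fix a signature, and consider ATT or ATT$^\eta$. If a type has a section under every interpretation in every weak display map 2-category with axiomatic type formers, then it is inhabited. If two contexts, types or terms agree under every such interpretation, then they are judgementally equal.
\end{cor}

\begin{proof}
Apply Theorem \ref{represent} to the syntactic model of the theory. Its identity morphism is an interpretation.
\end{proof}

The lack of uniqueness in (W2) cannot be avoided.

\begin{proposition}\label{sharp}
Suppose that all types have path objects and that the 2-cells $\theta$ in \emph{(W2)} are unique. Then every type is a 1-type. Hence no class of such 2-categories is complete for ATT with a type constant.
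\end{proposition}

\begin{proof}
Let $\varphi:p\Rightarrow p$ be an arrow of $\Sec(\Id_A[a;b])$. Then $s\,(a;b)^\bullet\varphi$ is an identity and $s$ is an equivalence, so $(a;b)^\bullet\varphi=1$. By uniqueness, $\varphi=1$. By Lemma \ref{arrow}(a), any two terms of $p=p$ are propositionally equal, in every context. ATT does not prove this for a type constant, which can be interpreted as the Kan complex $K(\mathbb Z,2)$.
\end{proof}

\section{Conservativity of the computation rules}\label{s:cons}

\begin{theorem}[Conservativity]\label{cons}
Fix a signature, and let $A$ be a type of ATT in a context $\Gamma$ of ATT. If ITT derives a term of $A$ in context $\Gamma$, then so does ATT.
\end{theorem}

In particular, terms of ATT that are judgementally equal in ITT are propositionally equal in ATT.

Throughout this section, $\bC$ is the syntactic model of ATT for the signature. We embed $\bC$, up to homotopy, in a category of simplicial presheaves, and we find a model $\bN$ of ITT there. We then relate the embedding to the interpretation of ATT in $\bN$.

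\subsection{Embedding into simplicial presheaves}

Give the category of simplicial presheaves on $\bC$ the injective model structure, and take its left Bousfield localisation at the image of $W$ under the Yoneda embedding $y$. This is a simplicial model category whose cofibrations are the monomorphisms. It presents the $\infty$-category $\cP(\bC_\infty)$ of presheaves of spaces, and $y\Gamma$ presents the representable at $\Gamma$ \cite{Lur}. Let $\bE$ be the full subcategory of fibrant objects. From now on, fibrations and weak equivalences of presheaves refer to this structure.

The next lemma says that the localisation is locally cartesian in the sense of \cite{GK}.

\begin{lemma}\label{frob}
Pullback along a fibration $Y\to X$ of $\bE$ preserves weak equivalences over $X$. Hence the dependent product along it preserves fibrations and trivial fibrations.
\end{lemma}

\begin{proof}
The fibration is objectwise a Kan fibration, so pullbacks along it compute pullbacks in $\cP(\bC)$. Let $\ell_!:\cP(\bC)\to\cP(\bC_\infty)$ be the reflection. Both $X$ and $Y$ are local. It suffices to show that
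\[\ell_!(Z\times_XY)\to\ell_!Z\times_XY\]
is invertible for all $Z\to X$. Both sides preserve colimits in $Z$, so we may assume that $Z=y\Gamma$. Pulling $Y$ back, we may also assume that $X=\ell_!y\Gamma$.

Identify $\cP(\bC)/y\Gamma$ with $\cP(\bC/\Gamma)$, and $\cP(\bC_\infty)/X$ with $\cP(\bC_\infty/\Gamma)$. The map becomes the counit $u_!u^*Y\to Y$ for the functor $u:\bC/\Gamma\to\bC_\infty/\Gamma$. It is invertible because $u$ is a localisation. The last claim follows by adjunction, as pullback preserves monomorphisms.
\end{proof}

Thus $\bE$ is a type-theoretic fibration category with function extensionality \cite{Shu}. We use its internal language: families are fibrations, $\Sigma$ is composition, $\Pi$ is the dependent product, and identity types are fibrewise path objects. A family is contractible exactly when it is a trivial fibration, and then it has a section. We write $\Sp(Y)$ for the Kan complex of sections of a fibration $Y\to X$.

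\begin{lemma}\label{phi}
There is a functor $\Phi:\bC\to\bE$, with a natural weak equivalence $y\to\Phi$, that preserves the terminal object, sends display maps to fibrations, and sends the chosen squares to pullbacks.
\end{lemma}

\begin{proof}
Let $\bG$ be the category of pairs $(\Gamma,w)$, where $w:y\Gamma\to X$ is a trivial cofibration into an object of $\bE$. Its terminal object is $(\epsilon,1)$. Consider the arrows $(\Gamma.A,\,y(\Gamma.A)\to Y)\to(\Gamma,w)$ whose components are $P_A$ and a fibration $Y\to X$.

They are stable under pullback along any arrow from $(\Delta,\,y\Delta\to X')$ over $f:\Delta\to\Gamma$. Indeed, $y(\Delta.A[f])\to X'\times_XY$ is a monomorphism. It is a weak equivalence because both objects compute the same pullback in $\cP(\bC_\infty)$. So Remark \ref{split} applies to $\bG\to\bC$.

This morphism is a cover. To lift a type, factor $y(\Gamma.A)\to X$ as a trivial cofibration followed by a fibration. To lift a term, use the lifting property of $w$ against $Y\to X$. Corollary \ref{section} gives a section, and $\Phi$ is its second component.
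\end{proof}

We write $\Phi A$ for the fibration $\Phi(P_A)$. Since $\Phi$ presents the Yoneda embedding of $\bC_\infty$, Section \ref{s:complete} gives the following.
\begin{itemize}
\item[($\Phi$1)] $\Phi$ sends homotopy equivalences, and in particular $\rf$, $\pair$ and $\star$, to weak equivalences. Every map $\Phi\Delta\to\Phi\Gamma$ is homotopic to some $\Phi f$. The functors $\Map(\Phi\Gamma,-)$ jointly detect weak equivalences in $\bE$.
\item[($\Phi$2)] $a\mapsto\Phi a$ is a bijection from terms of $A$, up to propositional equality, to $\pi_0\Sp(\Phi A)$.
\end{itemize}

\begin{lemma}\label{phipi}
The transpose $\Phi(\Pi_A^B)\to\Pi_{\Phi A}\Phi B$ of $\Phi(\ev)$ is a weak equivalence over $\Phi\Gamma$.
\end{lemma}

\begin{proof}
By ($\Phi$1) and stability, it suffices to show that $e_{A,B}:\Sp(\Phi\Pi_A^B)\to\Sp(\Phi B)$ is a weak equivalence for all $\Gamma,A,B$. We prove by induction on $n$ that all these maps are $n$-connected. They are surjective on components, by ($\Phi$2) and abstraction. For the inductive step we examine the map induced on paths between two vertices. By ($\Phi$2), we may take these to be $\Phi z$ and $\Phi z'$.

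Let $T(w)=\Pi_{x:A}\,\ev(z,x)=\ev(w,x)$ for $w:\Pi_A^B$, and let $U(x,v)$ be the type $\ev(z,x)=v$ for $v:B(x)$. The substitution $(w,q,x)\mapsto(x,\ev(w,x),\ev(q,x))$ induces a commutative square
\[
\begin{array}{ccc}
\Sp\big(\Phi(\Gamma.\Pi_A^B.T)\to\Phi\Gamma\big)&\longrightarrow&\Sp\big(\Phi(\Gamma.A.B.U)\to\Phi(\Gamma.A)\big)\\
\downarrow&&\downarrow\\
\Sp(\Phi\Pi_A^B)&\xrightarrow{\ e_{A,B}\ }&\Sp(\Phi B)
\end{array}
\]
whose vertical maps are Kan fibrations. The arrow $\Gamma.A.B.U\to\Gamma.A$ is a homotopy equivalence, being a based path object. So is $\Gamma.\Pi_A^B.T\to\Gamma$, because function extensionality makes $T(w)$ a retract of $z=w$, up to homotopy. Hence both upper spaces are contractible.

The left fibre over $\Phi z$ is inhabited. The map between the fibres over $\Phi z'$ and its image is therefore equivalent to the map induced by $e_{A,B}$ on paths from $\Phi z$ to $\Phi z'$. But this map of fibres is $e_{A,B'}$, where $B'(x)$ is $\ev(z,x)=\ev(z',x)$. It is $n$-connected by the inductive hypothesis, so $e_{A,B}$ is $(n+1)$-connected.
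\end{proof}

\subsection{A model of the intensional theory}

Call a fibration $Y\to X$ of $\bE$ \emph{small} if its pullback along every map $\Phi\Gamma\to X$ is equivalent over $\Phi\Gamma$ to $\Phi A$, for some type $A$.

\begin{lemma}\label{small}
Trivial fibrations and the fibrations $\Phi A$ are small. Small fibrations are closed under pullback, fibrewise equivalence, composition, dependent products along small fibrations, and fibrewise path objects.
\end{lemma}

\begin{proof}
A trivial fibration over $\Phi\Gamma$ is equivalent to $\Phi1$. Each $\Phi A$ is small by ($\Phi$1), since pullbacks of a fibration along homotopic maps are equivalent. Closure under pullback and equivalence is clear.

For the remaining claims we may assume that the base is $\Phi\Gamma$. Given small fibrations $Z\to Y\to\Phi\Gamma$, replace $Y$ with some $\Phi A$, and then $Z$ with some $\Phi B$. The composite is equivalent to $\Phi\Sigma_A^B$ by ($\Phi$1). The dependent product is equivalent to $\Phi\Pi_A^B$ by Lemma \ref{phipi}. Finally, $\Phi\Id_A$ is a path object for $\Phi A$, and it is small.
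\end{proof}

The inductive types need more care, since $\Phi$ need not send them to the corresponding colimits of presheaves. Let $K\in\{0,2,\nat\}$ and let $T$ be a $K$-algebra in $\bE$. A \emph{small algebra} over $X\times T$ is a small fibration $C\to X\times T$ that is a morphism of $K$-algebras over $X$. Let $\Rec(C)\to X$ be the family of possible conclusions of the elimination block. For $K=\nat$, it is
\[\Rec(C)=\Sigma_{f:\Pi_nC(n)}\;\big(f(\zero)=c\big)\times\Pi_n\big(f(\suc n)=d(n,f(n))\big).\]
We use the following computation in the internal language, as in \cite{AGS}.
\begin{itemize}
\item[($*$)] The identity type between two elements of $\Rec(C)$ is equivalent to $\Rec(C')$, for a small algebra $C'$.
\end{itemize}
Indeed, for elements $(f,h_0,h_1)$ and $(g,k_0,k_1)$, take
\[C'(n)=\big(f(n)=g(n)\big),\qquad c'=h_0\cdot k_0^{-1},\qquad d'(n,p)=h_1(n)\cdot\mathsf{ap}_{d(n,-)}(p)\cdot k_1(n)^{-1}.\]
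The equivalence follows from function extensionality and the description of paths in a $\Sigma$-type. For $2$, both points are treated like $c$. For $0$, only function extensionality is needed.

\begin{lemma}\label{rec}
Let $\Phi K$ be the $K$-algebra $\Phi(\epsilon.K)$. For every small algebra $C$ over $X\times\Phi K$, the fibration $\Rec(C)\to X$ is trivial.
\end{lemma}

\begin{proof}
By ($\Phi$1), it suffices to take $X=\Phi\Gamma$ and show that $\Sp(\Rec(C))$ is contractible. We have $X\times\Phi K=\Phi(\Gamma.K)$, so $C$ is equivalent to $\Phi D$ for a type $D$ over $\Gamma.K$. Transfer the operations of $C$ to $\Phi D$ along this equivalence. By ($\Phi$2), they are fibrewise homotopic to the images of terms of ATT. Apply the elimination block of ATT to these terms and transfer the result back. This gives a section of $\Rec(C)$.

So all the spaces $\Sp(\Rec(C))$ are non-empty. By ($*$), their path spaces are again of this form. By induction they are $n$-connected for all $n$.
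\end{proof}

\begin{lemma}\label{strict}
There is a $K$-algebra $Z_K$ with a morphism of algebras $Z_K\to\Phi K$ that is a trivial fibration, such that every small algebra $C$ over $X\times Z_K$ has a section preserving the operations strictly. Moreover, $\Rec(C)\to X$ is a trivial fibration.
\end{lemma}

\begin{proof}
Apply the small object argument in the category of $K$-algebras, with the free algebra maps on the generating cofibrations, to the map from the initial algebra to $\Phi K$. We obtain $Z_K\to\Phi K$ as stated, such that every trivial fibration of algebras into $Z_K$ has an algebra section.

Then every trivial fibration $Q\to X\times Z_K$ of algebras over $X$ has an algebra section too. Indeed, the right adjoint $\Pi_X$ of $X\times-$ preserves algebras and trivial fibrations. So we may pull $\Pi_XQ$ back along the unit $Z_K\to\Pi_X(X\times Z_K)$, take a section, and transpose.

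Now let $C$ be a small algebra over $X\times Z_K$. We write the argument for $\nat$; for $2$ and $0$ one keeps two points or none. By Lemma \ref{small}, $C$ is also a small algebra over $X\times\Phi\nat$. Lemma \ref{rec} gives a section $f$ over $X\times\Phi\nat$, with fibrewise homotopies $h_0$ and $h_1$. Define a family over $X\times\Phi\nat$ by
\[Q(n)=\Sigma_{v:C(n)}\,\big(f(n)=v\big).\]
It is contractible. It is an algebra with point $(c,h_0)$ and endomorphism
\[(v,p)\mapsto\big(d(n,v),\ h_1(n)\cdot\mathsf{ap}_{d(n,-)}(p)\big).\]
The projection $Q\to C$ is a fibration and a strict morphism of algebras. The composite $Q\to C\to X\times Z_\nat$ is thus a fibration of algebras, and it is trivial by two-out-of-three. Its algebra section, followed by $Q\to C$, is the required section.

In particular, $\Rec(C)$ has a section for every $X$ and $C$. By ($*$), so does its identity type over $\Rec(C)\times_X\Rec(C)$. Hence $\Rec(C)$ is contractible.
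\end{proof}

Let $\bN$ be the display map category whose objects are those of $\bE$, and whose types over $X$ are pairs of a small fibration $Y\to V$, the \emph{local universe}, and a map $X\to V$. For an instance over $X$ of the premises of an elimination block, let $\Sol\to X$ be the family of all possible conclusions. It is formed with $\Sigma$ and $\Pi$ in the internal language, as $\Rec$ was.

\begin{proposition}\label{N}
$\bN$ is a model of ITT, and all the fibrations $\Sol\to X$ are trivial.
\end{proposition}

\begin{proof}
We use the method of \cite{LW}. Once the local universes of the type premises are fixed, the instances of a block are classified by an object of $\bE$, built from fibrations by sums and dependent products. Conclusions chosen over this object and then re-indexed are strictly stable, and they retain any equation they satisfy. So it suffices to exhibit the structure and check that eliminators exist over every base.

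Interpret $\Sigma$, $\Pi$ and $1$ by composition, dependent product and the identity. These satisfy their computation rules and $\eta$-rules. Interpret identity types by fibrewise cotensors with $\Delta^1$. Reflexivity is a trivial cofibration after every re-indexing, so lifting gives $\J$ with its computation rule. Interpret $0$, $2$, $\nat$ by the objects $Z_K$, with the eliminators of Lemma \ref{strict}. All these fibrations are small by Lemma \ref{small}. Function extensionality holds in $\bE$, so $\happly$ is an equivalence, which gives the last block.

We turn to $\Sol$. For $=$, $\Sigma$ and $1$, it is equivalent to a homotopy fibre of the map that restricts dependent functions along the constructor, and this map is an equivalence. For abstraction, it is $\Sigma_z\Pi_x\,\ev(z,x)=b(x)$, which is contractible by function extensionality. For the last block, it is a product of homotopy fibres of $\happly$. For $0$, $2$, $\nat$, it is $\Rec(C)$.
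\end{proof}

\subsection{Relating the two models}

Let $\bG$ be the category of triples $(\Gamma,X,R)$, where $\Gamma\in\bC$, $X\in\bE$, and $(l,m):R\to\Phi\Gamma\times X$ is a fibration such that $l$ and $m$ are trivial fibrations. Arrows are compatible triples.

A \emph{correspondence} over $(\Gamma,X,R)$ consists of a type $A$ over $\Gamma$, a type $Y$ of $\bN$ over $X$, and a fibration
\[S\to l^*\Phi A\times_Rm^*Y\]
whose projections to $l^*\Phi A$ and $m^*Y$ are trivial fibrations. By two-out-of-three, this amounts to asking that $S\to\Phi(\Gamma.A)$ and $S\to X.Y$ be weak equivalences. Internally, it says that $\Sigma_vS(a,v)$ and $\Sigma_aS(a,v)$ are contractible.

A correspondence gives an arrow $(\Gamma.A,X.Y,S)\to(\Gamma,X,R)$. These arrows are stable under pullback, since $\Phi$ preserves the chosen squares. By Remark \ref{split}, we obtain a morphism of display map categories $\bG\to\bC\times\bN$.

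\begin{lemma}\label{cover}
The projection $\bG\to\bC$ is a cover.
\end{lemma}

\begin{proof}
Fix $(\Gamma,X,R)$ and a section $j$ of $m$. Then $jm$ is homotopic to $1_R$ over $X$.

Given $A$, let $Y$ be the re-indexing of $\Phi A$ along $lj$. Since $l$ is homotopic to $ljm$, there is an equivalence $l^*\Phi A\to m^*Y$ over $R$. Factoring its graph as a trivial cofibration followed by a fibration gives $S$.

Given $(A,Y,S)$ and a term $a$ of $A$, lift $l^*\Phi a$ along the trivial fibration $S\to l^*\Phi A$. The lift has a component $v:R\to X.Y$ over $X$. Then $vj$ is a term of $Y$, and $vjm$ is homotopic to $v$ over $X$. Transporting the lift along this homotopy, with $a$ fixed, gives a term of $\bG$ over $(a,vj)$.
\end{proof}

\begin{proposition}\label{blocks}
The morphism $\bG\to\bC\times\bN$ satisfies the hypothesis of Proposition \ref{lift}.
\end{proposition}

\begin{proof}
\noindent\textbf{Formation of $=$, $\Sigma$, $1$.} In each case the constructor has as its domain an object of $\bG$ that is already given, with third component $R_0$. The two constructors, in $\bC$ and in $\bN$, induce a map from $R_0$ to the fibre product over which the new correspondence must lie. For instance, for premises $(A,Y,S)$ and $(B,Y',S')$, this is the map
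\[S'\to l^*\Phi\Sigma_A^B\times_Rm^*\Sigma_Y^{Y'}\]
induced by the two pairings. Factor it as a trivial cofibration followed by a fibration. Both constructors are weak equivalences, so by two-out-of-three the fibration is a correspondence. The trivial cofibration lifts the constructor.

\para{Formation of $0$, $2$, $\nat$.} Over the terminal object, factor the graph $Z_K\to\Phi K\times Z_K$ of the map of Lemma \ref{strict} as a trivial cofibration $Z_K\to S_K$ followed by a fibration. This is a correspondence. The points of $Z_K$ give the required points of $S_K$. The successor of $Z_\nat$ extends to $S_\nat$, over the two given successors, by the lifting property of the trivial cofibration.

\para{Formation of $\Pi$.} Internally over $R$, put
\[S_\Pi(z,z')=\Pi_{a,\,v,\,s:S(a,v)}\ S'\big(s;\ \Phi\ev(z,a),\ \ev(z',v)\big).\]
Evaluation lifts tautologically. For fixed $z$, the type $\Sigma_{z'}S_\Pi(z,z')$ is equivalent to
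\[\Pi_v\ \Sigma_{v':Y'(v)}\ \Pi_{(a,s):\Sigma_aS(a,v)}\ S'\big(s;\ \Phi\ev(z,a),\ v'\big).\]
The inner product is indexed by a contractible type, and $S'$ is a correspondence. So this type is contractible. For fixed $z'$, Lemma \ref{phipi} lets us replace $\Phi\Pi_A^B$ with $\Pi_{\Phi A}\Phi B$, and the symmetric argument applies.

\para{Elimination blocks.} Consider an instance of the premises over $(\Gamma,X,R)$. Let $(u,h_1,\dots,h_k)$ be the conclusions prescribed by $\bC$. Those prescribed by $\bN$ form a section $\sigma$ of $\Sol\to X$.

There is a fibration $\Rel\to R\times_X\Sol$ with the following property. For any section $\sigma'$ of $\Sol$, the lifts of $(1,\sigma'm):R\to R\times_X\Sol$ to $\Rel$ are the conclusions in $\bG$ that lie over $(u,h_1,\dots,h_k)$ and $\sigma'$. Internally, $\Rel$ is the type of tuples $(\tilde u,\tilde h_1,\dots,\tilde h_k)$. Here $\tilde u$ is a dependent function witnessing that $\Phi u$ and the first component of $\sigma'$ are related at all related arguments, and $\tilde h_i$ does the same for the $i$-th computation axiom. The relation used for $\tilde h_i$ is the correspondence of an identity type, which is already fixed, evaluated at arguments computed from $\tilde u$ and earlier data. So $\Rel$ is built from fibrations by pullbacks, sums and dependent products.

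By Lemma \ref{cover}, we can lift $u,h_1,\dots,h_k$ to $\bG$, one after the other. This gives a section $\sigma'$ of $\Sol$ and a lift of $(1,\sigma'm)$ to $\Rel$. By Proposition \ref{N}, $\sigma'$ and $\sigma$ are homotopic over $X$. As $\Rel$ is a fibration, $(1,\sigma m)$ lifts as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
By Propositions \ref{lift} and \ref{blocks}, there is a model $\bG'$ covering $\bG$ such that $\bG'\to\bC\times\bN$ preserves the structure. By Lemma \ref{cover} and Corollary \ref{section}, the projection $\bG'\to\bC$ has a structure-preserving section. The composite $\bC\to\bG'\to\bN$ is then the interpretation of ATT in $\bN$, for certain values of the constants. Since $\bN$ is a model of ITT, the same values determine an interpretation of ITT, and the two agree on the expressions of ATT.

The section sends $\Gamma$ and $A$ to data whose images in $\bG$ are an object $(\Gamma,X,R)$ and a correspondence $(A,Y,S)$. A term of $A$ in ITT is interpreted as a section of $Y$. Pull it back to $R$ and lift it along the trivial fibration $S\to m^*Y$. We obtain a map $R\to\Phi(\Gamma.A)$ over $l$. Precomposing with a section of $l$ gives a section of $\Phi A$. By ($\Phi$2), the type $A$ has a term in ATT.
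\end{proof}

\section{The role of the expansion axiom}\label{s:eta}

The proof above used that the possible conclusions of each elimination block form a contractible type. This fails if $\eta^\Pi$ is added to the last block, because quasi-inverses do not form a proposition \cite[Section 4.1]{HoTT}. We now show that the theorem itself fails. Let ITT$^\eta$ be ITT with the primitive $\eta^\Pi$, subject to no new equation.

\begin{theorem}\label{counter}
Over the signature with one closed type constant $X$, there is a closed type of ATT$^\eta$ that is inhabited in ITT$^\eta$ but not in ATT$^\eta$.
\end{theorem}

\begin{proof}
Consider the closed types
\[A_1=\Pi_{x:1}\,(x=x),\qquad A_2=\Pi_{x:1}\,\big(\ev(\lambda y.x,\,x)=x\big),\]
where $y:1$, and put
\[T_i=\Pi_{z,z':A_i\to X}\ \Pi_{p:z=z'}\ \big(\eta^\Pi(z,z',p)=\eta^{\mathrm{can}}(z,z',p)\big).\]
In ITT$^\eta$ we have $A_1\equiv A_2$, hence $T_1\equiv T_2$. So $T_1\to T_2$ is inhabited there.

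Add a constant $\kappa(z,z',p)$ with the same context and type as the instance of $\eta^\Pi$ for $A_2\to X$. Define a translation $\tau$ from ATT$^\eta$ to ATT with the constants $X$ and $\kappa$. It commutes with every operation except $\eta^\Pi$. It replaces $\eta^\Pi$ with $\kappa$ when the annotations $(A,B)$ are literally $(A_2,X)$, and with $\eta^{\mathrm{can}}$ otherwise.

Every term occurring in $A_2$ contains the variable $x$, which is bound in $A_2$, and no term occurs in $X$. Hence a substitution instance of $(A,B)$ is $(A_2,X)$ if and only if $(A,B)$ is. So $\tau$ commutes with substitution. Since ATT$^\eta$ has no equations, $\tau$ preserves derivability.

The type $\tau T_1$ is inhabited by reflexivity. If $T_1\to T_2$ were inhabited in ATT$^\eta$, then ATT would prove $\tau T_2$, which says that $\kappa$ and $\eta^{\mathrm{can}}$ agree pointwise.

Now interpret ATT in Kan complexes, with $X=K(\mathbb Z,2)$. The type $A_2$ is contractible, so $A_2\to X$ is equivalent to $X$. By composition with $\eta^{\mathrm{can}}$ and path induction, the space of possible values of $\kappa$ is equivalent to
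\[\Pi_{z,z':X}\,\Pi_{p:z=z'}\,(p=p)\ \simeq\ \Pi_{z:X}\,\Omega^2(X,z)\ \simeq\ \mathbb Z .\]
Choosing $\kappa$ outside the component of $\eta^{\mathrm{can}}$ refutes $\tau T_2$.
\end{proof}

\section{Conclusion and future work}

We have shown that 2-categories with weak universal properties form a sound and complete semantics for ATT, with no discreteness rule. Higher identity proofs are not lost, since they appear as 2-cells into iterated path objects. One feature of \cite{Spa} is given up: a weak display map 2-category is covered by a model, and we do not claim that it is itself one.

We have also shown that the computation rules, although not admissible, prove no new statement of ATT, provided that the redundant expansion axiom is not a primitive.

Our conservativity theorem concerns inhabitation. We have not proved the stronger statement that ATT and ITT are Morita equivalent in the sense of \cite{Isaev}. This asks in addition that, over contexts of ATT, every type and term of ITT be equivalent to one of ATT. Nor does the theorem cover judgemental decoding rules for universes, since these are not part of a signature. Finally, the proof is semantic, and it gives no useful bound on the size of the resulting terms. Such a bound would measure the cost of the quadratic type checking of \cite{BB}.

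\end{document}
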